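# Wormholes and Averaging over Integer N

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kudler-Flam and Witten have argued that a Mellin average over $N$ can account for wormholes, provided that the dual theory can be continued in $N$ and that its observables fluctuate on superpolynomially small scales. We show that averaging over $N$ can succeed without either assumption. For any countable system of amplitudes with a nondegenerate Gaussian limit, we construct a fixed sequence, defined only at integers, whose average reproduces them to all orders in $1/N$. The error can be made $e^{-\psi(N)}$ for any $\psi=o(N)$, and this is optimal. We obtain Hamiltonians that reproduce the double cone at polynomial times, and others that reproduce the genus expansion of JT gravity with $N=e^{S_0}$. Subleading saddles can be recovered as soon as the spacing in $N$ shrinks like any power. The sequences are necessarily atypical: for a typical draw with the double cone covariance at polynomial times, we locate a natural boundary of the Mellin transform.

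## 1. Introduction

A wormhole joining two asymptotic boundaries makes their partition functions behave like correlated random variables. In JT gravity this has an explanation, since the dual is an ensemble of matrices [1]. In the usual examples of AdS/CFT no ensemble is available, and sometimes the only parameter is an integer $N$. Schlenker and Witten [2] proposed that gravity averages over this integer, and Liu [3] has developed the related idea of a filter that removes erratic dependence on $N$. Can one integer supply enough randomness?

The difficulty is one of precision. The mean of $N$ random numbers fluctuates by $N^{-1/2}$, whereas gravity predicts a whole series in $1/N$. Kudler-Flam and Witten [4] defined an average through the poles of a Mellin transform. They argued that it can reach the required precision under two assumptions: observables must extend to real $N$, and they must oscillate on a scale smaller than every power of $1/N$. For the double cone [5], this calls for superpolynomially late times. For subleading saddles, they expected that scales smaller than exponential would be needed, and left the question open.

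The all-orders results obtained since then retain the fast oscillations. Kudler-Flam and Labbedi [6] reproduced the genus expansion of topological gravity from $L\times L$ matrices by setting $e^{S_0}=\log L$, which places exponentially many theories in each unit interval of the expansion parameter. He [7] showed that integer samples determine the Mellin residues within a class of functions built from the phases $\exp(\pm2\pi i2^ka^N)$. Gaussian averages over $N$ in the SYK model have been explored in [8].

Here we show that one theory per integer is enough. The estimate $N^{-1/2}$ comes only from the lowest frequencies in a sequence, and these can be removed without disturbing its limiting statistics. We do this simultaneously for every polynomial in the observables, with arbitrary prescribed corrections to the Gaussian answer. We also determine where integers cease to suffice. They permit every subexponential accuracy and no exponential one.

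Several ingredients have precedents. Pushing errors to high frequency is the principle of sigma-delta quantization [9], and our filter is adapted from Gaussian-regularized sampling [10]. Quasiperiodic sequences, which do not have independent values, can have entire Dirichlet series and rapidly convergent weighted averages [11]. Concatenating blocks is a classical way to imitate independence [12], and topological arguments have been used to produce exact quadrature rules [13]. A similar contrast between typical and specially chosen coefficients is known for Helson zeta functions [14].

Like the toy models of [4, 6], ours establish what a fixed family of theories can do. We do not show that an actual holographic CFT behaves this way. Our families come from a fixed point theorem rather than a formula. We prove independence for values of $N$ at fixed separations, but not for pairs such as $N$ and $2N$.

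Section 2 states the main result and section 3 proves it. Section 4 treats exponentially small terms. Sections 5 and 6 construct Hamiltonians for the double cone and for JT gravity. Two technical ingredients are derived in the appendix.

## 2. Averaging Over Integer N and the Mellin Transform

The Mellin average of [4] is $\langle F\rangle=\sum_k f_kN^{-k}$, where $-f_k$ is the residue at $s=k$ of $M_F(s)=\int_1^\infty dN\,N^{s-1}F(N)$. For a sequence, we apply the same rule to

$$D_F(s)=\sum_{N\ge1}N^{s-1}F(N).\tag{2.1}$$

The term $N^{-k}$ gives $\zeta(k+1-s)$, whose only pole is at $s=k$, with residue $-1$. So a sequence that has a $1/N$ expansion is assigned that expansion. To measure errors beyond all orders, we also use an ordinary average with positive weights,

$$\mathcal A_\lambda[F]=e^{-\lambda}\sum_{N\ge1}\frac{\lambda^N}{N!}F(N),\tag{2.2}$$

which samples $N$ within about $\sqrt\lambda$ of $\lambda$.

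Let $x(N)=(x_0(N),x_1(N),\dots)$ be real observables of the $N$th theory. We have in mind the fluctuating parts of partition functions, in a basis in which the leading two-boundary wormhole gives unit covariance. Let $H_k$ be the Hermite polynomials, orthonormal for the standard Gaussian, and define

$$P_\alpha(N)=\prod_{j,d\ge0}H_{\alpha_{jd}}\big(x_j(N+d)\big).\tag{2.3}$$

Here finitely many $\alpha_{jd}$ are nonzero, including at least one with $d=0$. Every polynomial in the $x_j(N+d)$ is a constant plus a combination of translates of these monomials. For independent standard Gaussians, each $P_\alpha$ has mean zero.

A gravitational prediction is therefore a set of *targets* $t_\alpha(N)$, each tending to zero, for the averages of the $P_\alpha$. A formal series can be represented by truncating it at an order that grows sufficiently slowly with $N$. We write

$$e_\alpha(N)=P_\alpha(N)-t_\alpha(N).\tag{2.4}$$

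Finally, let $A_N$ be the nonempty set of values of $x(N)$ that some admissible Hamiltonian produces. We assume that these sets are *flexible*: for all $J$ and $R$, the projection of $A_N$ to the first $J$ coordinates contains $[-R,R]^J$ once $N$ is large. We verify this in examples in section 5.

**Main result.** *Take any targets $t_\alpha(N)\to0$, any flexible sets $A_N$, and any function $\psi(\lambda)=o(\lambda)$. There is a sequence $x(N)\in A_N$, with $x_j(N)=O(\log N)$ for each $j$, such that for every $\alpha$*

$$D_{e_\alpha}(s)\ \text{extends to an entire function},\tag{2.5}$$

$$\mathcal A_\lambda[e_\alpha]=O(e^{-\psi(\lambda)}).\tag{2.6}$$

*Suppose in addition that $y(N)\in A_N$ are independent random draws whose finite-dimensional laws converge to those of independent standard Gaussians. Then, almost surely, one can take $x(N)=y(N)$ outside a set of $N$ of density zero.*

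This also gives functions of real $N$ to which the original definition of [4] applies. Take all targets to vanish. Choose a smooth $\chi$ supported in $[-1,1]$ with $\chi(u)^2+\chi(u-1)^2=1$ for $0\le u\le1$, and set

$$F(N)=\sum_n x_0(n)\,\chi(2N-n).\tag{2.7}$$

If the $x_0(n)$ were independent standard Gaussians, so would be $F(N),F(N+1),\dots$ at each real $N$. Write $2N=n+u$ with $0\le u<1$. A polynomial in these values is then its Gaussian mean plus finitely many terms $c(u)P_\alpha(n+d)$.

In the Mellin integral of such a term, expand $(n+u)^{s-1}$ in powers of $1/(n+d)$. Up to entire functions, this gives multiples of $D_{P_\alpha}(s-i)$, $i=0,1,\dots$, and a remainder that is holomorphic in as large a half-plane as we wish. By (2.5) there are no poles.

So the Mellin moments of $F(N),F(N+1),\dots$ are exactly those of independent Gaussians, although $|F|+|F'|=O(\log N)$. One can even take $F$ entire, because a $C^1$ function and its derivative can be approximated on the real line, to within $e^{-|N|}$, by an entire function and its derivative [15].

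## 3. Construction of Quasirandom Sequences

The error $e_\alpha$ is of order one. We will arrange that it has the form $Kg_\alpha-g_\alpha$, where $K$ is a smoothing operator that almost preserves analytic functions. It will then be nearly invisible to any analytic weight.

### 3.1 A filter and a family of blocks

For $W\ge10$ and $r\in\mathbb Z+\frac12$ with $r\ge W^2$, define on the integers

$$K(t)=e^{-t^2/(2rW)}\;W\!\int_{1/W}^{2/W}d\omega\,\frac{\sin\omega t}{\pi t}\quad(|t|<r),\tag{3.1}$$

and $K(t)=0$ otherwise. Appendix A.1 establishes two properties. First, if $\phi$ is holomorphic on the closed square $Q_n$ with center $n$ and half-side $r$, then

$$\delta_n[\phi]\equiv\sum_tK(t)\phi(n+t)-\phi(n),\qquad|\delta_n[\phi]|\le4e^{-r/(2W)}\sup_{Q_n}|\phi|.\tag{3.2}$$

Second, let $g$ be supported on disjoint intervals, or *cells*, of length $\ell\le W$. Suppose that $|g|\le B$ and that the mean of $g$ on each cell is at most $\delta$ in magnitude. Then

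$$\Big|\sum_nK(N-n)g(n)\Big|\le C_0\big(\delta+B\ell/W\big),\tag{3.3}$$

with an absolute constant $C_0\ge1$. Here $r$ may depend on the cell containing $n$.

Next, for $m,J\ge2$, let $\mathcal P(m,J)$ be the set of monomials (2.3) of degree at most $m$ involving only $d<m$ and $j<J$. There are at most $(mJ+1)^m$ of them. We call a quantity *moderate* if it is bounded by $C_mJ^{C_m}$, where $C_m$ depends only on $m$.

A *block* $b$ is a finite string of vectors in $\mathbb R^J$ whose first $m$ entries vanish. Let $\operatorname{av}b$ be the vector of means of the $P_\alpha$, $\alpha\in\mathcal P(m,J)$, over the sites of $b$, with $b$ continued by zeros. Because of the initial zeros, this vector is unchanged when $b$ is followed by another block. Set

$$\eta(m,J)=\frac{3^{-m}}{8m^2(mJ+1)^m},\qquad\epsilon=\frac{\eta(m+1,2J)}{9C_0}.$$

Appendix A.2 constructs blocks $b(a)$, depending continuously on a vector $a$ with $|a|_\infty\le\eta(m,J)$, such that

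$$|\operatorname{av}b(a)-a|_\infty\le\epsilon.\tag{3.4}$$

Their common length $\ell$ is moderate, and their components are bounded by a moderate $R$.

Each $b(a)$ is a concatenation of shorter blocks, occupying *slots* of length $h\ge m^2$. A fraction $1-1/m$ of the slots are free. They can be filled with any *good* blocks, meaning those with $|\operatorname{av}|_\infty<\epsilon/2$ and components smaller than $R$ in magnitude. A string of $h$ independent standard Gaussian vectors, with the first $m$ replaced by zero, is good with probability greater than $1-1/m$.

Let $B\ge R$ be a moderate bound on $|P_\alpha|+2$ for components bounded by $R$. Fix a moderate $W(m,J)\ge\max(10,B\ell/\epsilon)$, nondecreasing in both arguments.

### 3.2 The fixed point

Divide the integers $N\ge N_1$ into stages $[N_k,N_{k+1})$. Stage $k$ has parameters $m_k,J_k$, which tend to infinity and satisfy

$$m_k\le m_{k+1}\le m_k+1,\qquad J_k\le J_{k+1}\le2J_k.$$

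We write $\mathcal P_k,\eta_k,\epsilon_k,\ell_k,W_k$ for the corresponding quantities, and $W(N)=W_k$ in stage $k$. We require:

1. $N_k\ge W_k^4$, $N_{k+1}\ge4N_k$, and $\ell_k$ divides $N_{k+1}-N_k$.
2. Throughout stage $k$, $|t_\alpha(N)|\le1/W_k$ for all $\alpha\in\mathcal P_k$.
3. Throughout stage $k$, the projection of $A_N$ contains $[-W_k,W_k]^{J_k}$.

Cut stage $k$ into cells of length $\ell_k$. On a cell starting at $n_0$, let $r$ be the largest element of $\mathbb Z+\frac12$ not exceeding $n_0/(4W_k)$. For $n$ in that cell,

$$W_k^2\le \frac n{5W_k}\le r\le\frac n{4W_k}.\tag{3.5}$$

Define $(Kg)(N)=\sum_nK(N-n)g(n)$, using in each term the parameters of the cell containing $n$.

Let $N_\alpha$ be the start of the first stage with $\alpha\in\mathcal P_k$. Our unknowns are numbers $a_\alpha(N)$, for $N\ge N_\alpha$, with $|a_\alpha(N)|\le\eta_k$ in stage $k$. They range over a convex set that is compact in the product topology.

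Given $a$, fill each cell with the block $b(\bar a)$, where $\bar a$ is the mean of $a$ over the cell. This determines $e_\alpha(N)$ for $N\ge N_\alpha$. Put $g_\alpha=a_\alpha-e_\alpha$ there, and $g_\alpha=0$ for $N<N_\alpha$. By (3.4) and condition 2, the mean of $g_\alpha$ on a cell of stage $k$ is at most $2\epsilon_k$ in magnitude. By (3.3), that stage contributes at most $3C_0\epsilon_k\le\eta_{k+1}/3$ to $|Kg_\alpha|$.

A site in stage $k$ receives contributions only from stages $k-1$, $k$ and $k+1$. Since $\eta_k$ is nonincreasing, $|Kg_\alpha|\le\eta_k$ there. Thus $a\mapsto Kg$ maps our set into itself. The map is continuous, because each output coordinate depends continuously on finitely many inputs. The Schauder–Tychonoff theorem gives a fixed point, at which

$$e_\alpha=Kg_\alpha-g_\alpha\qquad(N\ge N_\alpha).$$

Condition 3 lets us extend the prescribed coordinates to a point $x(N)\in A_N$. For $N<N_1$ we choose $x(N)$ arbitrarily.

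Now let $\phi$ be holomorphic for $\operatorname{Re}z>0$ and $O(N^{-2})$ at the integers. Exchanging absolutely convergent sums gives

$$\sum_{N\ge N_\alpha}e_\alpha(N)\phi(N)=\sum_ng_\alpha(n)\,\delta_n[\phi]-\sum_{N<N_\alpha}(Kg_\alpha)(N)\,\phi(N).\tag{3.6}$$

Here $|g_\alpha(n)|\le n^{1/4}$ and $|Kg_\alpha|\le1$, uniformly in $\alpha$.

### 3.3 Proof of the main result

Take $m_k=J_k=k+1$. The $W_k$ are now fixed, and all three conditions can be met by taking the $N_k$ large. We also arrange that $W_k\le\log N_k$, which gives the growth bound on $x_j$, and that

$$\psi(\lambda)+2\log\lambda\le\frac{\lambda}{60W_k^2}\qquad\text{for all }\lambda\ge N_k/3.\tag{3.7}$$

To prove (2.5), use $\phi(z)=z^{s-1}$ in (3.6), initially for $\operatorname{Re}s<-1$. By (3.5) and condition 1, $e^{-r/(2W)}\le e^{-\sqrt n/10}$. On compact sets of $s$, $\sup_{Q_n}|\phi|$ is bounded by a power of $n$. So the right side of (3.6) is entire.

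To prove (2.6), use $\phi(z)=e^{-\lambda}\lambda^z/\Gamma(z+1)$. The product formula for $\Gamma$ gives $|\phi(u+iv)|\le\phi(u)e^{v^2/(2u)}$. On $Q_n$ the last factor is at most $e^{r^2/n}\le e^{r/(4W)}$. Hence

$$|\delta_n[\phi]|\le4e^{-n/(20W(n)^2)}\sup_{|u-n|\le r}\phi(u).$$

We have $\phi(u)\le1$ everywhere, and $\phi(u)\le e^{-c\max(u,\lambda)}$ outside $[\lambda/2,2\lambda]$. The terms with $n\notin[\lambda/3,3\lambda]$, and the finitely many terms with $N<N_\alpha$, are therefore exponentially small in $\lambda$. The remaining terms total $O(\lambda^2e^{-\lambda/(60W(3\lambda)^2)})$. By (3.7), this proves (2.6).

For the last assertion, fill each free slot with the first $J_k$ coordinates of $y$, setting the first $m_k$ entries to zero. If the result is not good, substitute a fixed good block. Goodness is an open condition, so for $N_k$ large it fails with probability at most $1/m_k$. The failures are independent and the slots have length at most $N^{1/4}$. By Kolmogorov's strong law, the failed slots almost surely occupy a set of density zero. The zeroed entries and the non-free slots occupy a fraction at most $2/m_k$ of each cell. Everywhere else we may take $x(N)=y(N)$.

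## 4. Exponentially Small Terms

### 4.1 The limit at integer N

The condition $\psi=o(\lambda)$ cannot be relaxed. *Let $x(N)$ be a real sequence of at most polynomial growth such that $\mathcal A_\lambda[x(N)x(N+d)]\to\delta_{d0}$ for each $d\ge0$. Let $e=x-t$ with $t(N)\to0$. Then $\mathcal A_\lambda[e]$ is not $O(e^{-c\lambda})$ for any $c>0$.*

The proof combines Borel summation with Wiener's notion of the spectrum of a sequence. For any polynomially bounded $F$ and $0<z<1$,

$$\sum_NF(N)z^N=\frac1z\int_0^\infty d\lambda\,e^{-\lambda(1/z-1)}\mathcal A_\lambda[F].\tag{4.1}$$

It follows that $(1-z)\sum x(N)x(N+d)z^N\to\delta_{d0}$ as $z\to1$. By Cauchy–Schwarz, the same holds with $e$ in place of $x$.

Put $f(z)=\sum e(N)z^N$. We have just shown that the Fourier coefficients of the positive measure $(1-\varrho^2)|f(\varrho e^{i\theta})|^2d\theta/2\pi$ tend to $\delta_{d0}$ as $\varrho\to1$. The measure thus tends to $d\theta/2\pi$. So $f$ is unbounded near every point of the unit circle, which is a natural boundary. But if $\mathcal A_\lambda[e]=O(e^{-c\lambda})$, then (4.1) continues $f$ to $\operatorname{Re}(1/z)>1-c$, a region containing $z=1$. This is a contradiction.

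### 4.2 Subleading saddles

In [4] it was proposed to extract a saddle of action $NI$ from the singularity at $p=-I$ of $\int dN\,N^{s-1}e^{-pN}F(N)$. With integer data, such points lie behind the natural boundary just found, since $z=e^{-p}$. A slightly finer set of values of $N$ removes the obstruction.

Suppose that theories exist at $N=n^\gamma$, $n=1,2,\dots$, for some $0<\gamma<1$. Their spacing is of order $N^{1-1/\gamma}$, which can be an arbitrarily small negative power of $N$. The Riemann sum for the transform is

$$\mathcal H_F(s,p)=\sum_n\gamma\,n^{\gamma s-1}e^{-pn^\gamma}F(n^\gamma).\tag{4.2}$$

For $F=N^{-k}e^{-NI}$, the sum differs from the integral by an entire function of $(s,p)$. This follows from the Abel–Plana formula, because the summand grows subexponentially in imaginary directions. So saddles and their coefficients are read off exactly as in [4].

Now apply section 3.3 with $n$ as the label, and use $\phi(z)=\gamma z^{\gamma s-1}e^{-pz^\gamma}$ in (3.6), initially for $\operatorname{Re}p>0$. On any compact set of $(s,p)$, the $n$th term on the right is bounded by

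$$C\exp\Big(Cn^\gamma-\frac n{10\log^2n}\Big).$$

Hence *$\mathcal H_{P_\alpha}-\mathcal H_{t_\alpha}$ is entire in $(s,p)$ for every $\alpha$.* The fixed sequence has the same singularities as the target on every sheet, and reproduces every saddle that the transform detects in the target.

If $G_N\sim1/N^2$, the same argument applies to the variable $N^2$. The required spacing in $N$ is then $N^{-1-\varepsilon}$, for any $\varepsilon>0$.

## 5. The Spectral Form Factor

### 5.1 From observables to Hamiltonians

To check flexibility, we move energy levels. Let $f$ be a vector of $C^2$ functions with $|f''|\le\mu$. Suppose that the matrix $\mathcal G=\sum_if'(E_i)f'(E_i)^{\mathsf T}$ has eigenvalues in $[\mathcal G_-,\mathcal G_+]$, with $\mathcal G_->0$. The displacements $\delta E_i=\xi\cdot f'(E_i)$ change $\sum_if(E_i)$ by $\mathcal G\xi+\mathcal R(\xi)$, where $|\mathcal R|\le\frac12\mu\,\mathcal G_+|\xi|^2$. If

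$$2\mu\,\mathcal G_+|v|\le\mathcal G_-^2,\tag{5.1}$$

then $\xi\mapsto\mathcal G^{-1}(v-\mathcal R(\xi))$ preserves the ball $|\xi|\le2|v|/\mathcal G_-$. By Brouwer's theorem, some $\xi$ in this ball produces exactly the change $v$.

We start from levels at the quantiles of a density $L\rho(E)$. Their counting function differs from $L\int^E\rho$ by at most one, so integration by parts gives

$$\Big|\sum_if(E_i)-L\int f\rho\Big|\le\int|f'|.\tag{5.2}$$

As a first example, take $N\times N$ GUE matrices, and let the $x_j$ be the centered, normalized traces of the nonconstant Chebyshev polynomials. These converge to independent Gaussians [16]. For fixed $J$ and $R$, we have $\mathcal G_\pm\asymp N$ and $\mu,|v|=O(1)$, so (5.1) holds. Thus *almost every sequence of independent GUE draws can be altered on a set of density zero so that averaging over the matrix size gives the full $1/N$ expansion of every product of polynomial traces.*

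### 5.2 The double cone at polynomial times

Let $Z_N=\operatorname{Tr}[w_\Delta(H_N)e^{-iH_NT}]$, with a fixed Gaussian window $w_\Delta$. Take $L=L(N)$ levels and a smooth, compactly supported probability density $\rho$. Allow any times $T=T(N)$ with $1\ll T\ll L$. Define $x_0,x_1$ by

$$Z_N=L\int dE\,\rho\,w_\Delta e^{-iET}+\sigma_N\frac{x_0+ix_1}{\sqrt2},$$

where $\sigma_N^2\propto T$ is the leading double cone amplitude. The other $x_j$ are unconstrained dummy variables.

For $f=w_\Delta(E)(\cos ET,-\sin ET)$, equation (5.2) and the Riemann–Lebesgue lemma give

$$\mathcal G=LT^2\Big(\tfrac12\int w_\Delta^2\rho\;\mathbf 1+o(1)\Big)+O(T^3).$$

Also $\mu=O(T^2)$, and reaching any bounded $(x_0,x_1)$ requires $|v|=O(T)$. So (5.1) holds, and the main result applies.

We conclude that *there are Hamiltonians $H_N$ whose average over integer $N$ gives the Gaussian moments of the double cone, with any prescribed perturbative corrections.* In particular, with $L$ exponential in $N$, the time may be any positive power of $N$.

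### 5.3 A typical draw

Some adjustment of the sequence is essential. The brane computation of [4] gives a correlation length $1/(NT)$ in $N$. For $T=N^p$, this is a correlation length of order one in $\tau=N^\nu$, with $\nu=p+2$. As a model, let $z(\tau)$ be the circularly symmetric complex Gaussian process with covariance $e^{-|\tau-\tau'|}$, and let $F(N)=|z(N^\nu)|^2$.

We claim that *almost surely $M_F(s)+1/s$ is holomorphic for $\operatorname{Re}s<\nu/2$ and has the line $\operatorname{Re}s=\nu/2$ as a natural boundary.* A typical draw thus defines the coefficient of $N^{-k}$ exactly when $k<1+p/2$. This makes the statistical argument of [4] sharp.

Set $Y=|z|^2-1$, whose covariance is $e^{-2|\tau-\tau'|}$. Then

$$\nu\big(M_F(s)+1/s\big)=\int_1^\infty d\tau\,Y(\tau)\,\tau^{u-1},\qquad u=s/\nu.$$

This converges almost surely for $\operatorname{Re}u<0$. Its Taylor coefficients at $u_0=-1+iy$ are $c_k=\int Y\phi_k$, where $\phi_k=\tau^{u_0-1}(\log\tau)^k/k!$ for $\tau\ge1$ and $\phi_k=0$ otherwise. We have

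$$\|\phi_k\|_2^2=\binom{2k}k3^{-2k-1},\qquad\mathbb E|c_k|^2=\int\frac{d\omega}{2\pi}\frac{4|\hat\phi_k(\omega)|^2}{4+\omega^2}.$$

For $k\ge1$, $\phi_k'=((u_0-1)\phi_k+\phi_{k-1})/\tau$, so $\|\phi_k'\|_2\le C_y\|\phi_k\|_2$. Jensen's inequality then gives $\mathbb E|c_k|^2\asymp\|\phi_k\|_2^2$.

The Carbery–Wright inequality [17] states that a real quadratic polynomial $X$ in Gaussian variables satisfies $\Pr(|X|\le\delta\|X\|_2)\le C\sqrt\delta$, with $C$ universal. It passes to $L^2$ limits. Apply it to whichever of $\operatorname{Re}c_k$ and $\operatorname{Im}c_k$ has the larger variance. Together with Chebyshev's inequality and Borel–Cantelli, this gives $k^{-4}\le|c_k|/\|c_k\|_2\le k$ for all large $k$.

So, almost surely, the radius of convergence is $3/2$ for every rational $y$. These discs continue the function to $\operatorname{Re}u<\frac12$. Each has a singularity on its boundary, which can only be at $\frac12+iy$. Such points are dense in the line, which proves the claim.

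## 6. JT Gravity from Integer N

Set $N=e^{S_0}$. In JT gravity the connected $n$-boundary amplitude is $\sum_gN^{2-2g-n}Z_{g,n}$, where [1]

$$Z_{0,1}=\int_0^\infty dE\,\rho\,e^{-\beta E},\qquad\rho=\frac{\sinh2\pi\sqrt E}{4\pi^2},\qquad Z_{0,2}=\frac{\sqrt{\beta\beta'}}{2\pi(\beta+\beta')}.$$

Every other $Z_{g,n}$ is $\sqrt{\beta_1\cdots\beta_n}$ times a polynomial in the $\beta_i$.

We will show that *there is a sequence of discrete spectra, one for each integer $N$, such that for all $n$ and all $\beta_i$ with $\operatorname{Re}\beta_i>0$, the average (2.1) of $Z_N(\beta_1)\cdots Z_N(\beta_n)$ is the full JT genus expansion.* Since there are uncountably many temperatures, we use section 3.2 directly.

### 6.1 Modes and targets

Put $\beta=(1+q)/(1-q)$ and $c(\beta)=\sqrt\pi(1+\beta)/\sqrt\beta$. Define

$$c(\beta)\big(Z_N(\beta)-NZ_{0,1}(\beta)\big)=\sum_jx_j(N)q^j,\qquad c(\beta)e^{-\beta E}=\sum_jf_j(E)q^j.\tag{6.1}$$

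Because $c(\beta)c(\beta')Z_{0,2}=1/(1-qq')$, the $x_j$ are independent standard Gaussians at leading order. The other cumulants are polynomials in the $1/(1-q_i)$, so their Taylor coefficients grow polynomially.

A monomial $P_\alpha$ involving a single $N$ therefore has a formal expectation $\sum_{l\ge1}\tau_{\alpha l}N^{-l}$. The coefficients with $\alpha\in\mathcal P(m,J)$ and $l\le m$ are moderate. In stage $k$, let $t_\alpha$ be this series truncated at $l=m_k$. For monomials involving several values of $N$, set $t_\alpha=0$.

Take $N_1$ large, $4N_k\le N_{k+1}\le5N_k$ with the required divisibility, and $J_k=\lceil(\log N_k)^{3/2}\rceil$. At fixed $m$, moderate quantities are bounded by powers of $\log N$. We can thus let $m_k\to\infty$ so slowly that $W_k$ and the retained $|\tau_{\alpha l}|$ stay below $N_k^{1/4}$. Conditions 1 and 2 of section 3.2 follow.

### 6.2 The spectra

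For condition 3, start from the levels defined by $N\int_0^{E_i}\rho=i$. Cauchy's estimate on the circles $|q|=1-1/J$ and $|q|=\frac12$ shows that, for $j<J$ and $E\ge0$,

$$|f_j|+|f_j'|+|f_j''|\le CJ^3\min\big(1,2^Je^{-E/3}\big).$$

Hence $\int f_j'^2\rho\le CJ^7e^{2\pi\sqrt{3J}}=N^{o(1)}$.

For a lower bound, let $\Sigma_j$ be the convolution of $1/(\pi\sqrt E)$ with $e^{-E}L_j(2E)$, where $L_j$ is the Laguerre polynomial. The second factor is bounded by one, so $|\Sigma_j|\le\sqrt E$. The Laplace transform of $\Sigma_j$ is $q^j/(\beta c(\beta))$, and (6.1) then gives $\int f_i'\,\Sigma_j=-\delta_{ij}$. Since $\int dE\,E/\rho<\infty$, Cauchy–Schwarz yields

$$\int(\xi\cdot f')^2\rho\ge\frac{|\xi|^2}{CJ}.$$

By (5.2), both extreme eigenvalues of $\mathcal G$ are $N^{1+o(1)}$, while $\mu=N^{o(1)}$. Reaching any point of $[-N^{1/4},N^{1/4}]^J$ requires $|v|\le N^{1/4+o(1)}$, so (5.1) holds. The levels move by at most $N^{-3/4+o(1)}$. They stay positive, since $E_1\asymp N^{-2/3}$. This proves condition 3.

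### 6.3 All temperatures

For these spectra, $Z_N(\beta)=O(N)$ locally uniformly in $\operatorname{Re}\beta>0$. Cauchy's estimate gives $|x_j(N)|\le C_\theta N\theta^{-j}$ for every $\theta<1$. Since $J/\log N\to\infty$, the modes with $j\ge J$ contribute less than any power of $1/N$ to (6.1).

A product of $n$ factors (6.1) equals $\sum_{\mathbf j}q_1^{j_1}\cdots q_n^{j_n}\,x_{j_1}\cdots x_{j_n}$. Let $N_{\mathbf j}$ be the start of the first stage with $m\ge n$ and $J>\max j_i$. Then

$$\log N_{\mathbf j}\le C_n(1+\max j_i)^{2/3}.\tag{6.2}$$

By the preceding paragraph, we may discard the terms with $N<N_{\mathbf j}$. Each $x_{j_1}\cdots x_{j_n}$ is a constant plus a combination of $P_\alpha=t_\alpha+e_\alpha$. The number and size of the coefficients are bounded in terms of $n$.

The constants and targets reproduce the JT expansion through any fixed order $N^{-l}$, with remainder $O(N^{-l-3/4})$. Indeed, the retained coefficients of higher order are at most $N^{1/4}$. Those of order at most $l$ grow polynomially in $\mathbf j$, so the sum over $\mathbf j$ can be completed with a superpolynomially small error.

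By (3.6), each series $\sum_{N\ge N_{\mathbf j}}e_\alpha(N)N^{s-1}$ is entire. On a compact set of $s$ it is bounded by $CN_{\mathbf j}^C$, uniformly in $\alpha$. By (6.2), the sum of these bounds against $|q_1^{j_1}\cdots q_n^{j_n}|$ converges. So the errors contribute no poles. Finally, restoring the disk terms $NZ_{0,1}$ multiplies by powers of $N$, which only shifts $s$. This completes the proof.

## A. Proofs

### A.1 Proof of (3.2) and (3.3)

Put $G(z)=\phi(n+z)e^{-z^2/(2rW)}$. Integrating around the square of half-side $r$ centered at zero, the residue theorem gives

$$G(0)-\sum_{|t|<r}\frac{\sin\omega t}{\pi t}G(t)=\frac1{2\pi i}\oint\frac{\sin((\pi-\omega)z)}{z\sin\pi z}G(z)\,dz.$$

On the contour, the ratio of sines is at most $3e^{-|\operatorname{Im}z|/W}$ in magnitude. Its product with the Gaussian factor is at most $3e^{-r/(2W)}$ on all four sides. The contour has length $8r$, and $|z|\ge r$ on it. Averaging over $\omega\in[1/W,2/W]$ gives (3.2).

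For $|t|<r$, we have $K(t)=e^{-t^2/(2rW)}V(t/W)/W$, with $V(u)=(\cos u-\cos2u)/(\pi u^2)$. Both $V$ and $V'$ are $O(1/(1+u^2))$. Writing $\Lambda(t)=W/(W^2+t^2)$, we get

$$|K(t)|\le C\Lambda(t),\qquad|K(t+1)-K(t)|\le C\Lambda(t)/W.$$

The second bound also holds at the cutoff, because $r\ge W^2$.

On each cell, split $K(N-n)$ into its value at the first site and a remainder. The function $\Lambda$ changes by a bounded factor over a distance $W$. So the cell contributes at most $C(\delta+B\ell/W)\sum_{n\in\text{cell}}\Lambda(N-n)$. Since $\sum_t\Lambda(t)\le5$, summing over cells gives (3.3).

### A.2 Proof of (3.4)

For a pattern $u\in(\mathbb R^J)^m$, let $\Phi_\alpha(u)$ be the sum of those translates of $P_\alpha$ that fit inside its $m$ sites. For Gaussian $u$, the $\Phi_\alpha$ are orthogonal, with mean zero and $L^2$ norm at least one.

Let $X=c\cdot\Phi$ for a unit vector $c$. Gaussian hypercontractivity [18] states that a polynomial of degree at most $m$ obeys $\|X\|_4\le3^{m/2}\|X\|_2$. Hölder's inequality then gives $\mathbb EX_+=\frac12\|X\|_1\ge\frac12 3^{-m}\|X\|_2$.

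Set $R_0=4\cdot3^m\sqrt{mJ}$. The event $|u|_\infty>R_0$ has probability at most $9^{-m}/16$. By Cauchy–Schwarz, it contributes at most $\frac143^{-m}\|X\|_2$ to $\mathbb EX_+$. So $X\ge3^{-m}/4$ somewhere in the cube $|u|_\infty\le R_0$. As $c$ was arbitrary, the convex hull of the image of this cube under $\Phi$ contains the ball of radius $3^{-m}/4$.

Put $\kappa=3^{-m}/(8m)$. For $|v|_2\le\kappa$, choose a distribution of patterns in the cube with $\mathbb E\Phi=2mv$. Form a string of length $h$, a multiple of $2m$, from independent pieces of length $m$, drawn alternately from this distribution and from the Gaussian. Then replace its first $m$ entries by zero.

Apart from at most $2m$ terms at the ends, a monomial with a factor in a Gaussian piece has mean zero. The expected sum over each period is therefore $2mv$. All terms have moderate $L^2$ norm, and those based at least $2m$ sites apart are independent. Thus $\mathbb E|\operatorname{av}-v|_2^2$ is at most a moderate quantity divided by $h$.

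By Chebyshev's inequality, we can choose a moderate $h\ge m^2$, and then a moderate $R$, with the following property. With probability greater than $1-1/m$, the block has $|\operatorname{av}-v|_\infty<\epsilon/2$ and components smaller than $R$ in magnitude. The same estimate applies to a purely Gaussian string, with $v=0$. This is the assertion about good blocks.

Let $D=|\mathcal P(m,J)|$. Take the $2D+1$ vectors $v_i$ equal to zero or to $\pm\kappa$ times a coordinate vector, and fix one such block $b_i$ for each. If $|a|_\infty\le\eta(m,J)$, then $|ma|_1\le\kappa$. So $ma=\sum_ip_iv_i$, with weights $(ma_\alpha)_\pm/\kappa$ on the nonzero vectors and the remaining weight on zero. These weights are continuous in $a$.

Use $mM$ slots, and fill $(m-1)M$ of them with arbitrary good blocks. To fill the other $M$, divide $[0,M]$ into consecutive intervals of lengths $Mp_i$. Let $\lambda_{li}$ be the length of the overlap of the $i$th interval with $[l-1,l]$, and put $\sum_i\lambda_{li}b_i$ in slot $l$.

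The resulting block $b(a)$ is continuous in $a$, and its components are bounded by $R$. All but at most $2D$ of these $M$ slots contain a single $b_i$. Therefore

$$|\operatorname{av}b(a)-a|_\infty\le\frac\epsilon2+\frac{4DB}{M}.$$

Taking $M=\lceil8DB/\epsilon\rceil$ proves (3.4), and the length $\ell=mMh$ is moderate.
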